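\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{Broadcasting a Gaussian Source with Bandwidth Expansion: The Exact Region When One Receiver Is Very Noisy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of a white Gaussian source over a two-user Gaussian broadcast channel with more channel uses than source samples. For every bandwidth ratio, every transmit power, and every noise level at the strong receiver, we determine the entire distortion region exactly, provided that the noise at the weak receiver exceeds a finite threshold. The converse extracts a hidden digital layer from an arbitrary code. Conditioned on this layer, the code satisfies a Poincar\'e inequality and can be compared with a linear one. We also show that some condition on the noise levels is necessary: if their ratio is below the golden ratio, a quadratic analog map can outperform the scheme that is optimal above the threshold.
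\end{abstract}

\section{Introduction}

When a Gaussian source and a Gaussian broadcast channel have the same bandwidth, uncoded transmission is optimal for all receivers at once \cite{Goblick}. When the bandwidths differ, the optimal tradeoff between the receivers is a long-standing open problem. Hybrid digital-analog schemes were developed in \cite{SVZ,MP,RFZ,PPR}. Reznic \textit{et al.} \cite{RFZ} proved an outer bound by introducing a noisy copy of the source, and their argument was extended in \cite{TDSa,KC,YLL}. These bounds do not meet, although they approximate the region within constant factors \cite{TDSa}. Exact regions are known for correlated sources when the weak receiver wants one source component per channel use \cite{BLT,TDSb,SCT}. The most general such result, due to Song \textit{et al.} \cite{SCT}, again rests on a noisy copy of the source. To our knowledge, the entire region has not been determined for any Gaussian instance with mismatched bandwidths and unequal noise levels.

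In this paper we determine it on an open set of parameters. Let $b>1$ be the number of channel uses per source sample, $P$ the power, and $N_1<N_2$ the noise variances. For $c\in[0,P]$, put $a=bP-(b-1)c$ and
\begin{equation}\label{eq:curve}
D_2(c)=\frac{(1+c/N_2)^{b-1}}{(1+P/N_2)^{b}},\qquad
D_1(c)=\frac{(1+a/N_2)\,D_2(c)}{(1+a/N_1)(1+c/N_1)^{b-1}}.
\end{equation}
We prove that (\ref{eq:curve}) is exactly the optimal tradeoff once $N_2$ exceeds a threshold depending on $(b,P,N_1)$. We also prove that it is not the optimal tradeoff for all parameters.

The main contribution is the converse. The scheme that attains (\ref{eq:curve}) is linear only after a digital message has been decoded, so a matching converse has to locate this message inside an arbitrary code. We do so by maximizing an information functional over auxiliary random variables. The second-order optimality conditions give a Poincar\'e inequality for the conditional law of the channel output. Deriving structure from an optimal auxiliary variable follows the perturbation and envelope methods of \cite{GA,Nair}. Regularizing a measure by conditioning on little information is in the spirit of \cite{Eldan}.

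\section{Problem Definition}

Let $S\sim\mathcal N(0,I_m)$. A code consists of an encoder, which maps $S$ to $X\in\mathbb R^n$, and two decoders. Decoder $i$ observes $X$ in white Gaussian noise of variance $N_i$ and outputs $\hat S_i\in\mathbb R^m$.

\begin{definition}
A pair $(D_1,D_2)$ is achievable if there is a sequence of codes with $m\to\infty$, $n/m\to b$, $\limsup\frac1n\E|X|^2\le P$, and $\limsup\frac1m\E|S-\hat S_i|^2\le D_i$, $i=1,2$. Let $\cD$ be the closure of the set of achievable pairs.
\end{definition}

\begin{definition}
Let $\cD_0$ be the set of $(D_1,D_2)$ such that $D_1\ge D_1(c)$ and $D_2\ge D_2(c)$ for some $c\in[0,P]$.
\end{definition}

Section \ref{sec:lower} proves that $\cD\subseteq\cD_0$ for large $N_2$. Section \ref{sec:upper} proves that $\cD_0\subseteq\cD$ always, and that this inclusion can be strict. Section \ref{sec:conc} concludes.

Logarithms are natural, and $\II=2I$ denotes twice the mutual information. For a random vector or matrix $U$, we write $\|U\|^2=\E|U|^2$, where $|\cdot|$ is the Euclidean or Frobenius norm, and $\mmse(U|V)=\|U-\E[U|V]\|^2$.

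\section{Lower Bound}\label{sec:lower}

Scale the channel so that $N_1=1$, and put $t=1/N_2$. For $s\in(0,1]$, let $Y_s=\sqrt s\,X+Z_s$ with $Z_s$ standard Gaussian. We take these channels to be physically degraded: for $s<s'$, $Y_s$ is $\sqrt{s/s'}\,Y_{s'}$ plus independent noise. The receivers observe $Y_1$ and $Y\triangleq Y_t$. Given $0\le c\le a$, define $\gamma$ and $\mu$ by
\begin{equation}\label{eq:mult}
\gamma=\frac1{1+a}-\frac t{1+ta}=\frac1{1+c}-\frac{(1+\mu)t}{1+tc}.
\end{equation}

\begin{theorem}\label{thm:ext}
For $0<a_0<a_1$ there is $t_0>0$ with the following property. Let $t\le t_0$, $a\in[a_0,a_1]$, $c\in[0,a]$, and $n\ge m$. Let $S\sim\mathcal N(0,I_m)$, let $X\in\mathbb R^n$ be jointly distributed with $S$ and square integrable, and put $D=\frac1m\mmse(S|Y)$. Then
\begin{equation}\label{eq:ext}
\II(X;Y_1)-(1+\mu)\II(X;Y)+\mu m\log\frac1D-\gamma\|X\|^2\le m\phi_1+(n-m)\phi_2,
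\end{equation}
where $\phi_1=\log\frac{1+a}{1+ta}-\gamma a$ and $\phi_2=\log(1+c)-(1+\mu)\log(1+tc)-\gamma c$.
\end{theorem}

\textit{Remark:} Equality holds for $X=(\sqrt a\,S,X')$ with $X'\sim\mathcal N(0,cI_{n-m})$ independent of $S$. It is essential that $t_0$ does not depend on $m$ or $n$.

We fix a small $\tau\in(0,\frac12]$, depending only on $(a_0,a_1)$, and then take $t$ small in terms of $\tau$. The letter $C$ denotes constants that depend only on $(a_0,a_1)$, and $x\lesssim y$ means $x\le Cy$. Constants $C_\tau$ may also depend on $\tau$. Terms $o(\cdot)$ refer to $t\to0$ with $\tau$ fixed, uniformly in everything else. With $f=a-c$, (\ref{eq:mult}) gives
\begin{equation}\label{eq:size}
\gamma\ge1/C,\qquad f/C\le\mu t\le Cf.
\end{equation}

We may assume that $X$ takes finitely many values. Indeed, if quantizations of $X$ converge to $X$ in $L^2$, the laws of $(S,Y)$ converge in total variation, so the limit superior of the distortions is at most $D$. The mutual informations converge because both $\II(X;Y_s)$ and $s\|X\|^2-\II(X;Y_s)=2D(P_{Y_s}\|P_{Z_s})$ are lower semicontinuous.

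Put $\Lambda=m\log(1/D)$ and rescale $S$ so that $\mmse(S|Y)=m$. For every $U$, every estimator $\hat S(U)$, and every $x>0$, the maximum entropy bound now reads
\begin{equation}\label{eq:rd}
\II(S;U)\ge\Lambda-m\log x+m-\|S-\hat S(U)\|^2/x.
\end{equation}

Three lemmas are needed; they are proved in Appendices \ref{app:W}--\ref{app:cost}. The first one supplies the digital layer.

\begin{lemma}\label{lem:W}
If $t\le\tau/6$, there is a finite-valued $W$, generated from $X$, such that
\begin{equation}\label{eq:kappa}
\kappa\triangleq\II(W;X|Y)\le2\,\II(W;Y_\tau|Y)
\end{equation}
and, for every smooth function $F$,
\begin{equation}\label{eq:poinc}
\Var(F(Y_\tau)|W)\le3\,\E[|\nabla F(Y_\tau)|^2|W].
\end{equation}
\end{lemma}

We describe the code conditionally on $W$. Let
\begin{gather*}
u=\E[X|W],\quad B=\Cov(X|W),\quad X^\circ=X-u,\quad Y^\circ_s=Y_s-\sqrt s\,u,\\
\bar S=\E[S|W],\quad Q=S-\bar S,\quad\Sigma=\Cov(S|W).
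\end{gather*}
Applying (\ref{eq:poinc}) to linear functions gives $B\preceq(2/\tau)I$. Take a polar decomposition $\Cov(S,X|W)=hO$, where $h\succeq0$ is $m\times m$ and $O$ is $m\times n$ with orthonormal rows. Put
\begin{gather*}
\Pi=O^TO,\quad B_*=a\Pi+c(I-\Pi),\\
\sigma=1+ta,\quad q=ta/\sigma,\quad\beta=\sqrt{\sigma/a},\quad h_*=\beta a.
\end{gather*}
In the ideal code, $B=B_*$, $\Sigma=\sigma I$, $h=h_*I$, and $Q=\beta OX^\circ$; moreover, $u=0$ and $W$ is decodable from $Y$. We measure the departure from this ideal by
\begin{gather*}
\cE_s=2\,\E\,D\big(P_{Y_s|W}\,\big\|\,\mathcal N(\sqrt s\,u,I+sB_*)\big),\qquad\cE=\cE_1,\qquad\cK=\cE+\|u\|^2,\\
\cA=\E[\tr(\Sigma/\sigma)-m-\log\det(\Sigma/\sigma)],\qquad R=Q-\beta OX^\circ,\qquad\cR=\mmse(O|Y).
\end{gather*}
We also need the estimators and errors
\begin{gather*}
\zeta=OY_t^\circ,\quad A=\E[Q|Y,W],\quad\tilde A=A-\E[A|Y],\quad\omega=\|A-\sqrt q\,\zeta\|^2,\\
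\hat X_s=\E[X|Y_s,W],\quad L_s=\|\hat X_s-\E[X|Y_s]\|^2,\quad\nu^*_s=\hat X_s-u-\sqrt s\,B_*(I+sB_*)^{-1}Y_s^\circ.
\end{gather*}
By Tweedie's formula, the score $\rho_s=-\nabla\log p(Y_s|W)$ is
\begin{equation}\label{eq:score}
\rho_s=Y_s-\sqrt s\,\hat X_s=(I+sB_*)^{-1}Y_s^\circ-\sqrt s\,\nu_s^*.
\end{equation}

The second lemma says that the conditional code is nearly linear. The third bounds the cost of revealing $W$.

\begin{lemma}\label{lem:lin}
We have $\|\nu_s^*\|^2\lesssim\cE$ for $s\le\tau$, $\|B-B_*\|^2\le C_\tau\cE$, and $\cE_t=o(t)\cE$. Moreover,
\begin{gather}
A=\tfrac{\sqrt t}{\sigma}h\zeta+\xi,\qquad\|\xi\|^2=o(t)(\cE+\|R\|^2),\label{eq:xi}\\
\|(h-h_*I)_+\|^2\lesssim\cE+\cA/\tau,\qquad\omega\le\tfrac34q\|R\|^2+Ct(\cE+\cA/\tau).\label{eq:omega}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:cost}
Let $Y',Y''$ be copies of $Y$ that are independent of each other and of $S$ given $W$. For $t\le s\le\tau$,
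\begin{equation}\label{eq:cost}
L_s\lesssim\cK+sf^2\cR,\qquad t\cR\lesssim\|\tilde A\|^2+\omega+t\cK,\qquad\II(W;Y''|Y')\lesssim t\cK+t^2\cR.
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ext}]
The I-MMSE relation $\frac{d}{ds}\II(X;Y_s)=\mmse(X|Y_s)$ \cite{GSV}, used with and without conditioning on $W$, gives $\II(W;Y_\tau|Y)=\int_t^\tau L_s\,ds$. Hence (\ref{eq:kappa}) and (\ref{eq:cost}) yield
\begin{equation}\label{eq:kappa2}
\II(W;Y_1|Y)\le\kappa\lesssim\tau\cK+\tau^2f^2\cR.
\end{equation}
Define
\[
T=m\log\sigma+\frac t\sigma\,\E\tr\Pi(B-B_*),\qquad\Delta=\II(W;Y)+T-\Lambda.
\]
By the definition of $\cE_s$,
\[
\II(X;Y_s|W)=\E\big[\log\det(I+sB_*)+s\tr\big((I+sB_*)^{-1}(B-B_*)\big)\big]-\cE_s.
\]
Substitute this, together with $\II(X;Y_s)=\II(W;Y_s)+\II(X;Y_s|W)$, into (\ref{eq:ext}). The terms linear in $B-B_*$ cancel by (\ref{eq:mult}). The left side of (\ref{eq:ext}) minus the right side therefore equals
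\begin{equation}\label{eq:excess}
-\cE+(1+\mu)\cE_t-\gamma\|u\|^2+\II(W;Y_1|Y)-\mu\Delta.
\end{equation}
We shall bound $\Delta$ from below in three ways and take a convex combination.

We first record an identity. Since
\[
2\beta\,\E[Q\cdot\zeta]=\sqrt t\,(\|Q\|^2+\beta^2\|OX^\circ\|^2-\|R\|^2),\qquad\|\zeta\|^2=m+t\|OX^\circ\|^2,
\]
we have
\[
\|A\|^2=2\sqrt q\,\E[Q\cdot\zeta]-q\|\zeta\|^2+\omega=q\|Q\|^2+\frac t\sigma\E\tr\Pi(B-B_*)-q\|R\|^2+\omega.
\]
Let $g(Y)=\E[S|Y]$, $e(Y)=\E[\bar S|Y]$, and $\psi=e(Y)-\bar S$. Then $\bar S+A-g(Y)=\tilde A-\psi$, so $m=\|Q\|^2-\|A\|^2+\|\tilde A-\psi\|^2$. Since $1-q=1/\sigma$, it follows that
\begin{equation}\label{eq:id}
m\log\sigma-m+\|Q\|^2/\sigma=T-\|\tilde A-\psi\|^2-(q\|R\|^2-\omega).
\end{equation}
Put $V=\|\psi-\E[\psi|W]\|^2$.

\smallskip\noindent\textbf{First Bound:} We have $\II(W;Y)+\kappa=\II(W;X)\ge\II(W;S)\ge\Lambda-\E\log\det\Sigma$. By (\ref{eq:id}), this gives $\Delta\ge\cA+q\|R\|^2-\omega-\kappa$. In view of (\ref{eq:omega}) and (\ref{eq:kappa2}),
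\begin{equation}\label{eq:B1}
\Delta\ge\tfrac12\cA-C\tau\cK-C\tau^2\cR.
\end{equation}

\smallskip\noindent\textbf{Second Bound:} Estimate $S$ by $\frac12(e(Y')+e(Y''))$. The mean squared error is $\|Q\|^2+\|\psi\|^2-V/2$, and $\II(S;Y',Y'')\le\II(W;Y)+\II(W;Y''|Y')$. Apply (\ref{eq:rd}) with $x=\sigma$, then (\ref{eq:id}) and $\E[\psi\cdot\tilde A]=\E[\psi\cdot A]$, to get
\begin{equation}\label{eq:B2a}
\Delta\ge\|\tilde A\|^2+q\|\psi\|^2-2\E[\psi\cdot A]+\frac V{2\sigma}+q\|R\|^2-\omega-\II(W;Y''|Y').
\end{equation}
To bound the cross term, let $K=\sqrt t\,\min(h,h_*I)\,O$, whose operator norm is at most $\sigma\sqrt q$. By (\ref{eq:score}) and (\ref{eq:xi}),
\[
A=K\rho_t+\xi',\qquad\xi'=\tfrac{\sqrt t}\sigma(h-h_*I)_+\zeta+\xi+\sqrt t\,K\nu_t^*.
\]
The vector $\xi'$ is centered given $W$, and Lemma \ref{lem:lin} gives $\|\xi'\|^2\le Ct(\cE+\cA/\tau)+o(t)\|R\|^2$. Note that $\nabla e(Y)=\sqrt t\,\Cov(\bar S,\hat X_t|Y)$. Let primes on $\bar S$ and $\hat X_t$ refer to a copy of $W$ that is independent of $W$ given $Y$. Integration by parts given $W$ yields
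\[
\E[\psi\cdot K\rho_t]=\E\tr(K^T\nabla e(Y))=\sqrt t\,\E\big[(\bar S'-e(Y))\cdot K(\hat X_t'-\E[X|Y])\big]\le\sigma\sqrt{qtL_t}\,\|\psi\|.
\]
Since $\E[\psi\cdot\xi']\le\sqrt V\|\xi'\|$, we obtain
\[
2\E[\psi\cdot A]\le q\|\psi\|^2+\sigma^2tL_t+\frac V{4\sigma}+4\sigma\|\xi'\|^2.
\]
Insert this in (\ref{eq:B2a}) and use (\ref{eq:omega}) and (\ref{eq:cost}):
\[
\Delta\ge\|\tilde A\|^2+\tfrac18V+\tfrac15q\|R\|^2-Ct(\cK+\cA/\tau)-Ct^2\cR.
\]
The same two displays give $t\cR\lesssim\|\tilde A\|^2+t\|R\|^2+t(\cK+\cA/\tau)$. Therefore
\begin{equation}\label{eq:B2}
\Delta\ge\frac1C\big(\|\tilde A\|^2+V+t\|R\|^2+t\cR\big)-Ct(\cK+\cA/\tau).
\end{equation}

\smallskip\noindent\textbf{Third Bound:} Draw $Y^*$ afresh from the law of $Y$ given $(W,\zeta)$. Then $(W,Y^*)$ has the law of $(W,Y)$, and
\[
\II(S;Y^*)\le\II(W;Y)+\II(X;\zeta|W)\le\II(W;Y)+\E\log\det(I+tOBO^T)\le\II(W;Y)+T.
\]
Let $g_\perp=g(Y)-\E[g(Y)|W,\zeta]$. Since $\bar S+A-\xi$ is a function of $(W,\zeta)$,
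\[
\|S-g(Y^*)\|^2=m+2\E[S\cdot g_\perp]=m+2\E[\xi\cdot g_\perp].
\]
From $g(Y)=\bar S+A+\psi-\tilde A$ we get $\|g_\perp\|\le\|\xi\|+\sqrt V+\|\tilde A\|$. Now (\ref{eq:rd}) with $x=1$ and (\ref{eq:xi}) give
\begin{equation}\label{eq:B3}
\Delta\ge-2\|\xi\|\,\|g_\perp\|\ge-\tau(\|\tilde A\|^2+V)-o(t)(\cE+\|R\|^2).
\end{equation}

\smallskip\noindent\textbf{Combining the Bounds:} Give weight $t\tau^{-3/4}$ to (\ref{eq:B1}), weight $\tau^{1/2}$ to (\ref{eq:B2}), and the remaining weight to (\ref{eq:B3}). The resulting coefficients are at least
\[
t\big(\tfrac12\tau^{-3/4}-C\tau^{-1/2}\big)\ \text{ for }\cA,\qquad
\frac{\tau^{1/2}}C-\tau\ \text{ for }\|\tilde A\|^2+V,\qquad
\frac{t\tau^{1/2}}C-o(t)\ \text{ for }\|R\|^2,
\]
and $t(\tau^{1/2}/C-C\tau^{5/4})$ for $\cR$. All of them are positive if $\tau$, and then $t$, is small. Hence
\[
\Delta\ge t\big(\tau^{1/2}\cR/C-C\tau^{1/4}\cK\big).
\]
By (\ref{eq:size}) and Lemma \ref{lem:lin}, $(1+\mu)\cE_t=o(1)\cE$. Together with (\ref{eq:kappa2}), this shows that (\ref{eq:excess}) is at most
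\[
-\Big(\frac1C-C\tau^{1/4}\Big)\cK-f\Big(\frac{\tau^{1/2}}C-C\tau^2\Big)\cR,
\]
which is nonpositive for small $\tau$.
\end{IEEEproof}

\begin{corollary}\label{cor:conv}
For all $b>1$, $P>0$, and $N_1>0$, there is a finite $N^*$ such that $\cD\subseteq\cD_0$ whenever $N_2\ge N^*$.
\end{corollary}

\begin{IEEEproof}
Take $N_1=1$, $a_0=P$, $a_1=bP$, and $N^*=1/t_0$. Let $(D_1,D_2)$ be achievable. The point-to-point converse gives $D_2\ge D_2(0)$ and $D_1\ge D_1(P)$, which settles the case $D_2\ge D_2(P)$. Otherwise $D_2=D_2(c)$ for some $c\in[0,P]$; put $a=bP-(b-1)c\ge c$. Apply (\ref{eq:ext}) to each code, and use the rate-distortion bound on $\II(X;Y_1)$ and the capacity bound on $\II(X;Y)$. In the limit,
\[
\log\frac1{D_1}\le(1+\mu)b\log(1+tP)+\mu\log D_2(c)+\gamma bP+\phi_1+(b-1)\phi_2=\log\frac1{D_1(c)}.
\]
\end{IEEEproof}

\section{The Case of a Very Noisy Weak Receiver}\label{sec:upper}

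\begin{theorem}\label{thm:main}
For all $b>1$, $P>0$, and $N_1>0$, we have $\cD=\cD_0$ whenever $N_2\ge N^*(b,P,N_1)$.
\end{theorem}

\textit{Remark:} The tradeoff does not degenerate in this regime. For large $N_2$, as $c$ goes from $0$ to $P$, the weak receiver's gain $1-D_2$ falls by a factor of about $b$. Meanwhile $D_1$ falls from about $(1+bP/N_1)^{-1}$ to $(1+P/N_1)^{-b}$.

\subsection{Upper Bound}

As in \cite{MP,RFZ,PPR}, the scheme sends a quantization index to both receivers, the quantization error in analog form, and a Wyner--Ziv refinement to the strong receiver. The index is conveyed by rotating the rest of the signal, so it uses no power. Signalling through the choice of a subspace is familiar from noncoherent communication \cite{HM}. We allow a nonlinear analog map for later use.

\begin{proposition}\label{prop:ach}
Let $G,Z$ be independent standard Gaussian variables, let $k<b$ be an integer, and let $x:\mathbb R\to\mathbb R^k$ satisfy $\E|x(G)|^2+(b-k)c=bP$ with $c\ge0$. Let $U_i$ be $x(G)$ observed in white Gaussian noise of variance $N_i$, and let $G_d=G+\sqrt d\,Z$. Suppose that $v\in(0,1]$ and $d\in(0,\infty]$ satisfy
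\begin{align}
\log(1/v)+\II(G;U_2)+(b-k)\log(1+c/N_2)&\le b\log(1+P/N_2),\label{eq:c1}\\
\II(G;G_d|U_1)&\le(b-k)\log(1+c/N_1).\label{eq:c2}
\end{align}
Then $\big(v\mmse(G|U_1,G_d),\,v\mmse(G|U_2)\big)\in\cD$.
\end{proposition}

\begin{IEEEproof}
Omit the quantization layer if $v=1$ and the Wyner--Ziv layer if $d=\infty$. By continuity, we may assume that the inequality belonging to each remaining layer is strict.

\smallskip\noindent\textbf{Encoding:} Draw $e^{mR_0}$ codewords $\bar S_w$ with i.i.d. $\mathcal N(0,1-v)$ entries, where $R_0$ slightly exceeds $\frac12\log(1/v)$. Let $W$ be uniform and let $G^m$ be an independent standard Gaussian vector. By the soft covering lemma \cite{Cuff}, the law of $\bar S_W+\sqrt v\,G^m$ approaches that of the source in total variation. The encoder draws $(W,G^m)$ from its conditional law given the source, so it suffices to analyze this idealized source.

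Apply to $G^m$ a Wyner--Ziv code \cite{Wyner} with test channel $G_d$ and side information $U_1^m$. Map the bin index to a word $X_d\in\mathbb R^{n-km}$ of an independent random Gaussian codebook of power $c$. Transmit
\[
X=\Theta_W\big(x(G_1),\dots,x(G_m),X_d\big),
\]
where the $\Theta_w$ are independent, uniformly distributed orthogonal matrices.

\smallskip\noindent\textbf{Decoding:} Let $\mathbf Y$ be the output at Receiver 2. Averaged over the codebooks, $\Theta_W^T\mathbf Y$ has a product density $p$ with differential entropy
\[
H=\tfrac n2\log(2\pi eN_2)+\tfrac m2\big[\II(G;U_2)+(b-k)\log(1+c/N_2)\big]+o(m).
\]
Receiver 2 finds the unique $w$ with $p(\Theta_w^T\mathbf Y)\ge e^{-H-m\epsilon}$, undoes the rotation, and estimates $G^m$ symbol by symbol. Receiver 1 finds $W$ in the same way after adding noise to its output. It then decodes $X_d$ and the Wyner--Ziv codeword, which (\ref{eq:c2}) permits. Each receiver outputs $\bar S_W+\sqrt v\,\hat G^m$.

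\smallskip\noindent\textbf{Conditions for Correct Decoding:} The true index passes the test by the law of large numbers. By Markov's inequality, a given wrong index passes with conditional probability at most $e^{H+m\epsilon}\bar p(|\mathbf Y|)$, where $\bar p(r)$ is the average of $p$ over the sphere of radius $r$. The divergence theorem gives
\[
\int_{|y|=r}p\le\int|\nabla p|\le\sqrt{n/N_2}.
\]
Since $|\mathbf Y|^2/n\to P+N_2$, it follows that $\bar p(|\mathbf Y|)\le(2\pi e(P+N_2))^{-n/2}e^{m\epsilon}$ with probability tending to one. By (\ref{eq:c1}), the union bound vanishes for small $\epsilon$.

Thus the power and distortion targets are met in probability. Fix a good realization of all the randomness, replace inputs of excessive power by zero, and project the reconstructions onto the ball of radius $\sqrt{2m}$. The targets are then met in expectation.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
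Take $k=1$, $x(G)=\sqrt a\,G$, and $v=(1+a/N_2)D_2(c)$. Then $v\le1$ by the arithmetic-geometric mean inequality, and (\ref{eq:c1}) holds with equality. Choosing $d$ to give equality in (\ref{eq:c2}) yields the pair (\ref{eq:curve}). Hence $\cD_0\subseteq\cD$ for all parameters, and Corollary \ref{cor:conv} gives the reverse inclusion.
\end{IEEEproof}

\subsection{A Better Scheme When the Noise Levels Are Close}

The hypothesis on $N_2$ in Theorem \ref{thm:main} cannot be removed. We show this with a Hermite perturbation, a device used for interference channels in \cite{AZ}.

\begin{theorem}\label{thm:counter}
If $1<N_2/N_1<\frac{1+\sqrt5}2$, there exist $b$ and $P$ for which $\cD\ne\cD_0$.
\end{theorem}

\begin{IEEEproof}
Put $t_i=1/N_i$ and let $b\to\infty$ with $E=bP$ fixed. The curve (\ref{eq:curve}) converges uniformly to
\[
\log\frac1{D_2}=t_2a,\qquad\log\frac1{D_1}=t_1E+F(a),\qquad F(a)=(t_2-t_1)a+\log\frac{1+t_1a}{1+t_2a},\qquad0\le a\le E.
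\]
Apply Proposition \ref{prop:ach} with $k=2$, $x(G)=\big(\sqrt\alpha\,G,\sqrt{\eta/2}\,(G^2-1)\big)$, and equality in (\ref{eq:c1}) and (\ref{eq:c2}). Write $J_i=\II(G;U_i)$. As $d\to0$, we have $\II(G;G_d|U_1)=\log(1/d)-J_1+o(1)$, while $\mmse(G|U_1,G_d)\le d$. In the limit $b\to\infty$, the scheme therefore achieves
\begin{align*}
\log(1/D_2)&=t_2(\alpha+\eta)-J_2-\log\mmse(G|U_2)\triangleq t_2\,a(\eta),\\
\log(1/D_1)&\ge t_1E+(t_2-t_1)(\alpha+\eta)+J_1-J_2-\epsilon_E,
\end{align*}
where $\epsilon_E\to0$ as $E\to\infty$. It suffices to find $\alpha,\eta>0$ such that
\[
\Gamma(\eta)\triangleq(t_2-t_1)(\alpha+\eta)+J_1-J_2-F(a(\eta))>0.
\]
We have $a(0)=\alpha$ and $\Gamma(0)=0$. Put $q_i=t_i\alpha/(1+t_i\alpha)$. Observing a variable $\varphi$ at a small additional signal-to-noise ratio $s$ increases $\II$ by $s\,\E\Var(\varphi|U)$ and decreases the MMSE of $G$ by $s\,\E\Cov(G,\varphi|U)^2$, to first order \cite{GSV,PP}. With $\varphi=(G^2-1)/\sqrt2$, this gives, at $\eta=0$,
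\[
\partial_\eta J_i=t_i(1-q_i^2),\qquad\partial_\eta\mmse(G|U_2)=-2t_2q_2(1-q_2)^2,\qquad a'(0)=q_2(2-q_2).
\]
Since $F'(\alpha)=t_2q_2-t_1q_1$,
\[
\Gamma'(0)=t_2q_2^2-t_1q_1^2+(t_1q_1-t_2q_2)q_2(2-q_2)=\alpha^2(t_1-t_2)(t_2^2+t_1t_2-t_1^2)+O(\alpha^3).
\]
This is positive for small $\alpha$ when $1<t_1/t_2<\frac{1+\sqrt5}2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We have determined the entire distortion region for Gaussian source broadcast with bandwidth expansion when the weak receiver is sufficiently noisy. We have also shown that nonlinear analog maps enlarge this region for some other parameters. The threshold $N^*$ obtained from our proof is large, and we have not tried to optimize it. The region below the threshold is not determined here. Neither is the case of bandwidth compression, to which the vector-vector problem of \cite{SCT} belongs.

\appendices

\section{Proof of Lemma \ref{lem:W}}\label{app:W}

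Choose $W$ to maximize $\II(W;Y_\tau|Y)-\frac12\II(W;X|Y)$. This functional equals $\Phi(P_X)-\E\,\Phi(P_{X|W})$, where $\Phi=\II(X;Y_\tau|Y)-H(X|Y)$ is continuous on a finite-dimensional simplex. By Carath\'eodory's theorem, the maximum is attained by a finite-valued $W$. Comparison with a constant $W$ gives (\ref{eq:kappa}).

From now on, condition on a value of $W$. For a centered function $\varphi(X)$, refine $W$ by a sign $W^\dagger$ with $\Pr(W^\dagger=\pm1|X)=\frac12(1\pm\epsilon\varphi(X))$. For any observation $U$ of $X$, we have $\II(W^\dagger;U)=\epsilon^2\|\E[\varphi|U]\|^2+O(\epsilon^4)$. The refinement cannot increase the functional, so
\begin{equation}\label{eq:SO}
\mmse(\varphi|Y_\tau)\ge\tfrac12\mmse(\varphi|Y).
\end{equation}

Let $\lambda$ be the largest eigenvalue of the self-adjoint operator $\varphi\mapsto\E[\E[\varphi|Y]|X]$ on centered functions, with a unit eigenfunction $\varphi$. Then $\mmse(\varphi|Y)=1-\lambda$, which is positive because the Gaussian likelihood is everywhere positive. Suppose that $\lambda>0$. The estimator $\chi(Y)=\E[\varphi|Y]/\lambda$ satisfies $\E[\chi|X]=\varphi$ and $\E\Var(\chi|X)=(1-\lambda)/\lambda$. Given $X$, passing from $\chi$ to $\E[\chi|Y_\tau]$ applies the Ornstein--Uhlenbeck operator with correlation $\sqrt{t/\tau}$ to the noise. This preserves the mean and multiplies the variance by at most $t/\tau$. Hence
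\[
\mmse(\varphi|Y_\tau)\le\frac t\tau\cdot\frac{1-\lambda}\lambda,
\]
and (\ref{eq:SO}) forces $\lambda\le2t/\tau\le\frac13$.

Using (\ref{eq:SO}) again, $\mmse(\varphi|Y_\tau)\ge\frac13\Var\varphi$ for every $\varphi$. So the squared maximal correlation of $X$ and $Y_\tau$ is at most $\frac23$. By the symmetry of maximal correlation, $\Var F(Y_\tau)\le3\,\E\Var(F(Y_\tau)|X)$. The Gaussian Poincar\'e inequality now gives (\ref{eq:poinc}).

\section{Proof of Lemma \ref{lem:lin}}

By the chain rule, the conditional divergence of $Y_1$ given $(Y_s,W)$ from its Gaussian reference law is at most $\cE/2$. That reference law has covariance at most $(1+a)I$. Since $\E[Y_1|Y_s,W]=(1-s)\hat X_s+\sqrt s\,Y_s$, the two conditional means differ by $(1-s)\nu_s^*$. Hence $(1-s)^2\|\nu_s^*\|^2\le(1+a)\cE$.

Replacing $P_{Y_1|W}$ by the Gaussian law with the same mean and covariance can only decrease $\cE$. Combining this with $B\preceq(2/\tau)I$ and
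\begin{equation}\label{eq:elem}
x-1-\log x\ge(\sqrt x-1)^2
\end{equation}
gives $\|B-B_*\|^2\le C_\tau\cE$.

For a vector $U$ that is a function of $(S,X,W)$ and is centered given $W$, let $\mathsf N_sU$ be the residual of $\E[U|Y_s,W]$ after linear regression on $Y_s$, conditionally on $W$. Put $\nu_s=\mathsf N_sX^\circ$. Then $\|\nu_s\|\le\|\nu_s^*\|$, $\Cov(\nu_s|W)\preceq B$, and $\rho_s=(I+sB)^{-1}Y_s^\circ-\sqrt s\,\nu_s$. We claim that, for $s\le t$,
\begin{equation}\label{eq:nonlin}
\|\mathsf N_sU\|\le C_\tau s\|U\|,\qquad\|\nu_s\|\le C_\tau s\sqrt\cE.
\end{equation}

Let $\chi=\mathsf N_sU$, and write $\chi_\tau=\E[\chi|Y_\tau,W]=MY_\tau^\circ+F$ with $M=\E[\nabla\chi_\tau|W]$. Both $F$ and $\nabla F$ are centered given $W$. Two applications of (\ref{eq:poinc}), followed by Gaussian integration by parts in the noise that separates $Y_s$ from $Y_\tau$, give
\[
\|F\|\le3\|\nabla^2\chi_\tau\|\le3\sqrt2\,\frac s{\tau-s}\,\|\chi\|.
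\]
Since $\chi$ is conditionally uncorrelated with $Y_s$,
\[
M=\sqrt{s/\tau}\,\E[\chi\rho_s^T|W]=-\frac s{\sqrt\tau}\,\E[\chi\nu_s^T|W].
\]
Consequently,
\begin{equation}\label{eq:chi}
\|\chi\|^2=\E[\chi_\tau\cdot U]=-s\,\E[\chi\cdot\Cov(U,X|W)\nu_s]+\E[F\cdot U].
\end{equation}
Because $\|\Cov(U,X|W)\nu_s\|\le(2/\tau)\|U\|$, the first part of (\ref{eq:nonlin}) follows. For $U=X^\circ$, the first term on the right of (\ref{eq:chi}) is nonpositive. Moreover, $\E[F\rho_\tau^T|W]=\E[\nabla F|W]=0$ implies
\[
\E[F\cdot X^\circ]=\E[F\cdot(I+\tau B)\nu_\tau]\le3\|F\|\,\|\nu_\tau\|.
\]
This proves the second part.

By the I-MMSE relation, twice the divergence of $P_{Y|W}$ from the Gaussian law with the same moments has expectation $\int_0^t\|\nu_s\|^2ds$. Hence
\[
\cE_t\le\int_0^t\|\nu_s\|^2ds+Ct^2\|B-B_*\|^2\le C_\tau t^2\cE.
\]

Next, $A=\sqrt t\,hO(I+tB)^{-1}Y_t^\circ+\mathsf N_tQ$ and $O(I+tB_*)^{-1}=O/\sigma$. Therefore
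\[
\xi=\beta O\nu_t+\mathsf N_tR+\frac{t^{3/2}}\sigma\,hO(B_*-B)(I+tB)^{-1}Y_t^\circ.
\]
Since $hO=\beta OB+\Cov(R,X|W)$, we have $\|hO(B_*-B)\|\le C_\tau(\sqrt\cE+\|R\|)$. Together with (\ref{eq:nonlin}), this proves (\ref{eq:xi}).

Finally, let $h_i$ and $v_i$ be the eigenvalues and orthonormal eigenvectors of $h$. Put
\[
s_i=v_i^T\Sigma v_i,\qquad x_i=v_i^TOBO^Tv_i,\qquad d_i=\sqrt{s_ix_i}-h_i,\qquad e_i=\sqrt{s_ix_i}-h_*.
\]
The Cauchy--Schwarz inequality gives $d_i\ge0$, and
\[
\|R\|^2=\E\sum_i(s_i+\beta^2x_i-2\beta h_i)\ge2\beta\,\E\sum_id_i.
\]
Hadamard's inequality and (\ref{eq:elem}) give $\E\sum_i(\sqrt{s_i}-\sqrt\sigma)^2\lesssim\cA$ and $\E\sum_i(\sqrt{x_i}-\sqrt a)^2\lesssim\cE$. Since $x_i\le2/\tau$ and $h_*=\sqrt{\sigma a}$, it follows that $\E\sum_ie_i^2\lesssim\cE+\cA/\tau$. Now $(h_i-h_*)_+\le|e_i|$, which proves the first part of (\ref{eq:omega}). Since $h_i\ge0$, we also have $|h_i-h_*|\le|e_i|+\min(d_i,h_*)$. Thus
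\[
\|h-h_*I\|^2\le\E\sum_i\big(6e_i^2+\tfrac65h_*d_i\big)\le\tfrac35a\|R\|^2+C(\cE+\cA/\tau).
\]
The second part follows from $A-\sqrt q\,\zeta=\frac{\sqrt t}\sigma(h-h_*I)\zeta+\xi$, $\Cov(\zeta|W)\preceq(1+2t/\tau)I$, and (\ref{eq:xi}).

\section{Proof of Lemma \ref{lem:cost}}\label{app:cost}

Let $W'$ be a copy of $W$ that is independent of $W$ given $Y_s$, and mark the associated quantities with primes. Given $(W,W')$, the density of $Y_s$ is proportional to $p(y|W)p(y|W')/p(y)$. By (\ref{eq:score}), its score is $\Omega^{-1}Y_s^\circ-\sqrt s\,\delta$, where
\[
\Omega=I+sB_*,\qquad\delta=\nu_s^*+\hat X_s'-\E[X|Y_s],\qquad\|\delta\|^2\lesssim\cE+L_s.
\]
Let a matrix $\Theta$ of operator norm at most $2$ and a vector $z$ be functions of $(W,W')$. Integration by parts gives
\[
\E\big[(\Theta Y_s^\circ+z)\cdot(\Theta Y_s^\circ-\sqrt s\,\Theta\Omega\delta)\big]=\E\tr(\Theta\Omega\Theta^T).
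\]
Apply the Cauchy--Schwarz inequality, first with $z=0$ and then with general $z$. This yields
\begin{equation}\label{eq:stein}
\|\Theta Y_s^\circ\|^2\lesssim\|\Theta\|^2+s\|\delta\|^2,\qquad\|\Theta\|^2\lesssim\|\Theta Y_s^\circ+z\|^2+s\|\delta\|^2.
\end{equation}
Note also that $\|\Pi-\Pi'\|^2\le4\|O-O'\|^2=8\mmse(O|Y_s)\le8\cR$.

We have $\hat X_s=\Omega^{-1}u+\sqrt s\,B_*\Omega^{-1}Y_s+\nu_s^*$. The matrix $B_*\Omega^{-1}$ is a constant multiple of $I$ plus a constant multiple of $\Pi$, the latter constant lying in $[0,f]$. Taking $\Theta=\Pi-\Pi'$ in (\ref{eq:stein}), we get
\[
2L_s=\|\hat X_s-\hat X_s'\|^2\lesssim\cK+sf^2\|(\Pi-\Pi')Y_s^\circ\|^2\lesssim\cK+sf^2\cR+\tau^2L_s.
\]
For small $\tau$, this proves the first inequality in (\ref{eq:cost}).

Now take $s=t$, $\Theta=O-O'$, and $z=\sqrt t\,O'(u'-u)$, so that $\Theta Y_t^\circ+z=\zeta-\zeta'$. Since $\sqrt q\,\|\zeta-\zeta'\|\le\sqrt2\|\tilde A\|+2\sqrt\omega$, (\ref{eq:stein}) gives
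\[
t\cR\lesssim\|\tilde A\|^2+\omega+t^2(\cK+t\cR).
\]
This proves the second inequality.

For the third, let $W'$ be the copy of $W$ drawn from $Y'$, and keep $s=t$. The variational upper bound on mutual information gives
\begin{align*}
\II(W;Y''|Y')&\le2\,\E\,D\big(P_{Y|W}\,\big\|\,\mathcal N(\sqrt t\,u',\Omega')\big)\\
&\le\cE_t+t\|u-u'\|^2+\E\tr\big[(\Omega'^{-1}-\Omega^{-1})\big(\Omega+t(B-B_*)\big)\big],
\end{align*}
where we used $\det\Omega=\det\Omega'$. With $x=tf/(1+tc)$, a direct computation gives
\[
\tr(\Omega'^{-1}\Omega)-n=\frac{x^2}{2(1+x)}|\Pi-\Pi'|^2,\qquad|\Omega'^{-1}-\Omega^{-1}|\le x\,|\Pi-\Pi'|.
\]
The last expectation is therefore at most $Ct^2(\cR+\|B-B_*\|^2)$, and Lemma \ref{lem:lin} completes the proof.

\end{document}
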